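# Round robin suffices for ordered norms in fractional load balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blankenburg, Ellerbrock, Kesselheim and Vygen gave a randomized algorithm that minimizes an ordered norm over a Minkowski sum of $n$ convex subsets of $\mathbb R^d_{\ge0}$ up to a factor $1+\varepsilon$. With high probability it makes $O((n+d)(\varepsilon^{-2}+\log\log d)\log(n+d))$ calls to linear minimization oracles. We give a short, elementary and self-contained proof of a stronger statement: $O((n+d)\varepsilon^{-2}\log d)$ calls suffice deterministically, with the same $O(d\log d)$ additional time per call. The algorithm is the classical round-robin scheme with a new price rule, in which high prices grow at a reduced relative rate.

## 1. Introduction

There are $n$ customers and $d$ resources. Customer $c$ has a nonempty closed convex set $X_c\subseteq\mathbb R^d_{\ge 0}$. We access it through an oracle that, given a positive price vector $y$, returns a point $s\in X_c$ minimizing $\langle y,s\rangle$.

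We are also given weights $\beta_1\ge\dots\ge\beta_d\ge0$, scaled to sum to $1$. The *ordered norm* of $x\in\mathbb R^d_{\ge0}$ is
$$\|x\|=\sum_{j=1}^d\beta_jx^\downarrow_j ,$$
where $x_j^\downarrow$ is the $j$-th largest entry of $x$. The task is to choose $x_c\in X_c$ for every $c$ so as to minimize $\|\sum_c x_c\|$. Let $\mathrm{OPT}$ be the minimum, and fix an optimal solution $x^*=\sum_c x_c^*$.

### Previous results

For the $\ell_\infty$ norm, Müller, Radke and Vygen [MRV] extended the round-robin flow algorithm of Garg and Könemann [GK]. They find a $(1+\varepsilon)$-approximate solution with $O((n+d)(\varepsilon^{-2}+\log\log d)\log d)$ oracle calls. Blankenburg [B] improved this to $O((n+d)\varepsilon^{-2}\log d)$. Building on Klein and Young [KY], he also showed that this bound is optimal for a natural class of algorithms.

For general ordered norms, the best previous result is the following. To our knowledge, its original proof is the only one known.

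> **Theorem** (Blankenburg, Ellerbrock, Kesselheim, Vygen [BEKV, Theorem 1]). A randomized algorithm computes a $(1+\varepsilon)$-approximate solution and makes, with high probability, $O((n+d)(\varepsilon^{-2}+\log\log d)\log(n+d))$ oracle calls. The additional time per call is $O(d\log d)$.

### What is new

**Theorem 1.** *For every ordered norm and every $\varepsilon\in(0,1]$, a deterministic algorithm finds points $x_c\in X_c$ with $\|\sum_cx_c\|\le(1+\varepsilon)\mathrm{OPT}$ using*
$$O\big((n+d)\,\varepsilon^{-2}\log(2d)\big)$$
*oracle calls and $O(d\log(2d))$ additional time per call. If the oracles minimize only up to a factor $\tau\ge1$, the same bounds hold with approximation ratio $(1+\varepsilon)\tau$.*

As in [BEKV], arithmetic operations, $\exp$ and $\ln$ take unit time. For $\varepsilon>1$, run the algorithm with $\varepsilon=1$.

Theorem 1 implies the theorem of [BEKV], including its extension to approximate oracles. It removes the randomization, the $\log\log d$ term and the dependence on $\log n$. It thereby matches the $\ell_\infty$ bound of [B] for every ordered norm.

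Our main point is that the proof is much simpler. In [BEKV], prices are relative-entropy projections onto a permutahedron, computed by an algorithm of Lim and Wright [LW]. Controlling them requires a contraction theorem, proved from a characterization of the projected point. These prices are still not stable enough for the round-robin analysis. So [BEKV] add dynamic customer budgets, non-uniform sampling, a martingale argument, a backup procedure for unlucky runs, and a two-stage binary search for $\mathrm{OPT}$.

We need none of these ingredients, and no external theorem. We choose different prices, which *are* stable over a whole round. The proof consists of three short lemmas about these prices (Section 2) and a direct analysis of round robin (Section 3).

### Credit for ideas

The round-robin loop and its step size come from [GK, MRV]. Adjusting the scale during the run is the classical doubling trick, a version of which is used for $\ell_\infty$ in [B]. Lemma 3 follows the standard potential argument of online learning [CL], and our update resembles max-weight service of virtual queues [N]. Charging the movement of prices to the cost incurred is in the spirit of gradient stability [KMS]. Kolmogorov [K] recently analyzed round robin in a different setting with non-monotone weights, namely mixed packing and covering with bounded width. The new ingredients here are the price rule and its stability property, Lemma 4.

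## 2. The prices

Write $B_k=\beta_1+\dots+\beta_k$, with $B_0=0$. For $J\subseteq[d]=\{1,\dots,d\}$, write $y(J)=\sum_{i\in J}y_i$, and let $\mathbf 1_J$ be the indicator vector of $J$. Call $y\in\mathbb R^d_{\ge0}$ *feasible* if
$$y(J)\le B_{|J|}\qquad\text{for all }J\subseteq[d].$$
Feasible vectors satisfy weak duality. Indeed, for $x\ge0$ and $J_r=\{i:x_i>r\}$,
$$\langle y,x\rangle=\int_0^\infty y(J_r)\,dr\le\int_0^\infty B_{|J_r|}\,dr=\|x\|. \tag{1}$$
Since $B_k\ge k/d$, the vector $(1/d,\dots,1/d)$ is feasible. Together with $\beta_j\le 1$, this gives
$$\|x\|\le\|x\|_1\le d\,\|x\|. \tag{2}$$

### The price curve

Fix $0<\eta\le1/28$. Ordinary multiplicative weights let every price grow at relative rate $\eta$. We modify this as follows. A constraint with $|J|=k$ has capacity $B_k$, and it can be violated only if some price exceeds $\beta_k$. Above the level $\beta_k$, we therefore limit the rate to $\eta B_k$.

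Formally, for $t>0$ let
$$b(t)=\beta_1+\sum_{j\ge2:\ \beta_j\ge t}\beta_j .$$
This is a step function with values in $[\beta_1,1]$. Writing $(\cdot)_+$ for the positive part, the definition gives
$$b(t)\le B_k\qquad\text{whenever } t>\beta_k, \tag{3}$$
$$b(t)\ge\sum_{j=1}^d(\beta_j-t)_+\ge1-td. \tag{4}$$

Let $t_0=1/(2d)$. Define $h:\mathbb R\to(0,\infty)$ as the inverse of the increasing bijection $p\mapsto\int_{t_0}^p\frac{dt}{\eta\,t\,b(t)}$. Then $h$ is continuous, increasing and piecewise exponential, with
$$h(0)=t_0,\qquad h'=\eta\,b(h)\,h\quad\text{except at finitely many points}.$$
Since $b\le1$,
$$h(r+1)\le e^\eta h(r)\qquad\text{for all }r\in\mathbb R. \tag{5}$$
We apply $h$ to vectors coordinatewise.

### The update

We keep a state $\theta\in\mathbb R^d$, initially $0$. The current prices are $y=h(\theta)$. When a load $z\in[0,1]^d$ arrives, we add it to $\theta$ and subtract $1$ on a most violated set.

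> **Update$(z)$.** Let $p=h(\theta+z)$. Choose $I\subseteq[d]$, possibly empty, maximizing $p(I)-B_{|I|}$. Replace $\theta$ by $\theta'=\theta+z-\mathbf 1_I$.

The *cost* of this update is $\langle y,z\rangle$, where $y$ is the price vector before the update. We write $y'=h(\theta')$ for the new prices. The next three lemmas hold for an arbitrary sequence of updates.

**Lemma 2 (feasibility).** *The prices are always feasible.*

*Proof.* The initial prices $(t_0,\dots,t_0)$ are feasible. Suppose that $y$ is feasible, and let $J\subseteq[d]$. Comparing the maximizer $I$ with $I\cup J$ gives
$$p(J\setminus I)\le B_{|I\cup J|}-B_{|I|}\le B_{|J|}-B_{|I\cap J|}.$$
The second inequality holds because both differences are sums of $|J\setminus I|$ consecutive weights, and the left one starts no earlier.

Outside $I$ we have $y'_i=p_i$. On $I$ we have $y_i'\le y_i$, because $z_i\le1$. Hence
$$y'(J)\le y(I\cap J)+p(J\setminus I)\le B_{|J|}.\qquad\blacksquare$$

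**Lemma 3 (the cost bounds the norm).** *Let $L=\log_2(4d)$. At any time, the sum $S$ of all loads so far and their total cost $C$ satisfy*
$$\|S\|\le e^{2\eta}\,(C+L/\eta).$$

*Proof.* Let $u$ be a rearrangement of $\beta$ with $\langle u,S\rangle=\|S\|$, and put $w=e^{-\eta}u$. The function
$$\Phi(\theta)=\sum_{i=1}^d\int_0^{\theta_i}\big(h(r)-w_i\big)\,dr$$
is convex, with gradient $h(\theta)-w$ and $\Phi(0)=0$.

Consider one update. Comparing $I$ with $\emptyset$ gives $p(I)\ge B_{|I|}\ge u(I)$. So by (5) we have $y'(I)\ge e^{-\eta}p(I)\ge w(I)$, and also $y'\le e^\eta y$. By convexity,
$$\Phi(\theta')-\Phi(\theta)\le\langle y'-w,\;z-\mathbf 1_I\rangle\le e^\eta\langle y,z\rangle-\langle w,z\rangle .$$
Summing over all updates, we find that the final state $\theta$ satisfies
$$e^{-\eta}\|S\|\le e^\eta C-\Phi(\theta).$$

It remains to show that $-\Phi(\theta)\le L/\eta$. Substituting $t=h(r)$ gives
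$$-\eta\,\Phi(\theta)=\sum_{i=1}^d\int_{t_0}^{h(\theta_i)}\frac{w_i-t}{t\,b(t)}\,dt .$$
By (4), $b\ge1/2$ on $(0,t_0]$. So each term with $h(\theta_i)<t_0$ is at most $\int_0^{t_0}dt/b(t)\le1/d$. Since $w_i\le u_i\le 1$, the other terms sum to at most
$$\int_{t_0}^1\frac{\sum_i(u_i-t)_+}{t\,b(t)}\,dt\ \overset{(4)}{\le}\ \int_{t_0}^1\frac{dt}{t}=\ln(2d).$$
Thus $-\eta\,\Phi(\theta)\le1+\ln(2d)\le L$. $\blacksquare$

In a round, different customers face different prices. The next lemma shows that a single, almost feasible vector dominates all of them.

**Lemma 4 (stability).** *Consider a block of consecutive updates with total cost $K$. Let $\bar y$ be the coordinatewise maximum of the price vectors just before these updates. Then $\bar y/(1+2\eta K)$ is feasible.*

*Proof.* Fix $J\subseteq[d]$ with $|J|=k\ge1$, and let $f=\max\{h,\beta_k\}$. The function $f$ is continuous and nondecreasing. By (3), $f'\le\eta B_kh$ except at finitely many points. So by (5), one update increases $f(\theta_i)$ by at most
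$$f(\theta_i+z_i)-f(\theta_i)\le\eta B_k\,e^\eta y_iz_i\le2\eta B_k\,y_iz_i .$$
Let $y^0$ be the prices at the start of the block. Since $h\le f$, summing these bounds over the block and over $i\in J$ gives
$$\bar y(J)\le\sum_{i\in J}\max\{y^0_i,\beta_k\}+2\eta B_kK .$$
Suppose that $y_i^0>\beta_k$ for exactly $m$ indices $i\in J$. Since $y^0$ is feasible, the sum on the right is at most $B_m+(k-m)\beta_k\le B_k$. Hence $\bar y(J)\le(1+2\eta K)B_k$. $\blacksquare$

## 3. The algorithm and the proof of Theorem 1

Set $\eta=\varepsilon/28$ and $T=\lceil L/\eta^2\rceil$. First call every oracle with prices $(1,\dots,1)$. Let $v_c$ be the answers and $v=\sum_cv_c$. If $v=0$, return this solution.

Otherwise run $T$ rounds. In each round, every customer in turn collects oracle answers of total weight $a$. If a round becomes too expensive, we abort it and halve $a$.

```
θ ← 0;  a ← d / ‖v‖₁
for round = 1, …, T:
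    K ← 0
    for each customer c:
        ρ ← a
        while ρ > 0:                              (one "step")
            y ← h(θ);  s ← answer of oracle c for prices y
            ξ ← min{ρ, 1/‖s‖∞}                    (1/0 = ∞)
            ρ ← ρ − ξ;  K ← K + ⟨y, ξs⟩;  Update(ξs)
            if K > 2:  a ← a/2 and abort this round
```

Nothing is undone when a round is aborted; in particular, $\theta$ is kept. Call the other rounds *complete*, and let $A$ be the sum of their values of $a$. We show below that $A>0$. The output is
$$x_c=\frac1A\sum\xi s,$$
where the sum is over the steps of customer $c$ in complete rounds. These weights $\xi$ sum to $A$, so $x_c\in X_c$ by convexity. Let $x=\sum_cx_c$.

**Number of oracle calls.** The prices sum to at most $1$ by Lemma 2, and $\xi s\in[0,1]^d$. So a step costs at most $1$, and the cost of a round never exceeds $3$. By (2), Lemma 3 and $L/\eta\le\eta T$, the total load $S$ satisfies at all times
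$$\|S\|_1\le d\,e^{2\eta}(3T+L/\eta)\le4dT .$$
At most $nT$ steps have $\xi=\rho$, because such a step ends a customer's turn. Every other step has $\|\xi s\|_\infty=1$, so it increases $\|S\|_1$ by at least $1$. Hence the algorithm stops after at most
$$n+(n+4d)\,T=O\big((n+d)\,\varepsilon^{-2}\log(2d)\big)$$
oracle calls.

**Cost of a round.** Consider any round, complete or aborted. Let $a$ be its weight before any halving, let $K$ be its cost, and let $\bar y$ be the coordinatewise maximum of the prices it uses. A step of customer $c$ costs
$$\xi\langle y,s\rangle\le\xi\langle y,x^*_c\rangle\le\xi\langle\bar y,x_c^*\rangle .$$
The weights $\xi$ of each customer sum to at most $a$. By Lemma 4 and (1),
$$K\le a\,\langle\bar y,x^*\rangle\le(1+2\eta K)\,a\,\mathrm{OPT}. \tag{6}$$

**Few rounds are aborted.** The solution $v$ minimizes the $\ell_1$ norm, so (2) gives
$$\mathrm{OPT}\le\|v\|_1\le d\cdot\mathrm{OPT}. \tag{7}$$
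Thus $1\le a\,\mathrm{OPT}\le d$ initially.

In an aborted round we have $K>2$ and hence $1+2\eta K<K$. Then (6) forces $a\,\mathrm{OPT}>1$. So $a$ is halved only when $a\,\mathrm{OPT}>1$. It follows that $a\,\mathrm{OPT}>1/2$ throughout, and that at most $1+\log_2d\le L\le T/2$ rounds are aborted. Therefore
$$A\cdot\mathrm{OPT}\ge\frac T4\ge\frac{L}{4\eta^2}. \tag{8}$$

**Approximation ratio.** A complete round has $K\le2$, so by (6) it costs at most $(1+4\eta)\,a\,\mathrm{OPT}$. The aborted rounds together cost at most $3L\le L/\eta$. Since $0\le Ax\le S$ coordinatewise, Lemma 3 and (8) give
$$A\|x\|\le\|S\|\le e^{2\eta}\Big((1+4\eta)\,A\cdot\mathrm{OPT}+\frac{2L}{\eta}\Big)\le e^{2\eta}(1+12\eta)\,A\cdot\mathrm{OPT}.$$
Hence $\|x\|\le e^{14\eta}\,\mathrm{OPT}=e^{\varepsilon/2}\,\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}$.

**Time per call.** The function $h$ consists of at most $d+1$ exponential pieces, which we tabulate once in $O(d)$ time. One value of $h$ then takes a binary search and one exponential.

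Among sets of size $k$, the value $p(I)-B_k$ is maximized by the indices of the $k$ largest entries of $p$. So $I$ is found by sorting $p$ and scanning its prefix sums. Maintaining each customer's sum of the vectors $\xi s$, for the current round and for all complete rounds, takes $O(d)$ time per step. The total is $O(d\log(2d))$ time per oracle call.

**Approximate oracles.** Suppose that the oracles guarantee only $\langle y,s\rangle\le\tau\min_{s'\in X_c}\langle y,s'\rangle$. In each step, let $s$ be the cheaper, at prices $y$, of the oracle's answer and $v_c$. Put $\Lambda=\min\{\tau\,\mathrm{OPT},\|v\|\}$.

Now both $\langle y,s\rangle\le\tau\langle y,x_c^*\rangle$ and $\langle y,s\rangle\le\langle y,v_c\rangle$ hold, so the derivation of (6) gives $K\le(1+2\eta K)\,a\Lambda$. Moreover, $\|v\|_1\le\tau\|x^*\|_1$ and (2) give $\Lambda\le\|v\|_1\le d\Lambda$.

The analysis above used $\mathrm{OPT}$ only through (6) and (7). It therefore applies with $\Lambda$ in place of $\mathrm{OPT}$, and yields
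$$\|x\|\le(1+\varepsilon)\Lambda\le(1+\varepsilon)\,\tau\,\mathrm{OPT}$$
within the same bounds on calls and time. The algorithm does not need to know $\tau$. This completes the proof of Theorem 1. $\blacksquare$
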